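\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\EE{{\cal E}}
\def\sign{{\rm sign\,}}
\def\proof{\medskip\noindent{\bf Proof.} }
\def\qed{\hfill $\Box$\medskip}
\newcommand{\mean}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{On the sharp Bernstein inequality for splines in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least constant $C$ in the inequality
$$
   \|s^{(k)}\|_q \le C\,h^{-k}\,\|s\|_p\,,\qquad
   1\le k\le m,\quad 1\le q\le p\le\infty,
$$
where $s$ is a real periodic spline of degree $m$ whose knots are simple and
at least $h$ apart. The Euler spline is extremal. For $p<\infty$ it is the
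only extremal spline, up to a factor and a shift.

For equidistant knots and $k<m$, the constant was known when $p=\infty$,
when $q=1$, and when $p=q=2$, by the work of Tikhomirov, Subbotin, Ligun and
Babenko--Pichugov. We settle all the remaining cases, and we do not need the
knots to be equidistant.

We also find the best constant in $L_p(\R)$, $1\le p<\infty$, and show that
for $q=p$ it never exceeds $4^k$, whatever the degree.
\end{abstract}


\section{Introduction and statement of the results}


Let $S_m(h)$ be the class of real functions $s\in C^{m-1}(\R)$ which are
polynomials of degree at most $m$ between consecutive points of some sequence
of knots $(x_i)_{i\in\Z}$ with $x_{i+1}-x_i\ge h$. The subject of this paper
is the constant
$$
   C_{m,k}(p,q):=\sup\Big\{\frac{h^k\|s^{(k)}\|_q}{\|s\|_p}:\
   s\in S_m(h)\mbox{ is periodic},\ s\ne0\Big\},\qquad 1\le k\le m.
$$
Here $\|f\|_p:=\langle|f|^p\rangle^{1/p}$, where $\langle\cdot\rangle$ is the
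mean value over a period, and $\|f\|_\infty$ is the essential supremum. With
this normalization the choice of the period is immaterial, and the constant
does not depend on $h$.

For trigonometric polynomials of degree $n$, the Bernstein--Zygmund
inequality $\|T^{(k)}\|_p\le n^k\|T\|_p$ says that the cosine is extremal in
every $L_p$, $p\ge1$. The spline counterpart of $\cos\pi x$ is the
{\it Euler spline} $\EE_m$. It is the even spline of degree $m$ with knots
$\Z+\frac{m+1}{2}$ such that
$$
   \EE_m(x+1)=-\EE_m(x),\qquad \EE_m(0)=1 .
$$
For example, $\EE_1(x)=1-2|x|$ and $\EE_2(x)=1-4x^2$ for $|x|\le\frac12$.
The problem is whether this spline is extremal as well, that is, whether
\begin{equation}\label{main}
   \|s^{(k)}\|_q\le h^{-k}\,\frac{\|\EE_m^{(k)}\|_q}{\|\EE_m\|_p}\,\|s\|_p\,.
\end{equation}

We recall what is known for equidistant knots. Inequality \eqref{main} is due
to Tikhomirov for $p=q=\infty$ and to Subbotin for $p=q=1$. It is also
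classical for $p=\infty$ with any $q$, for $q=1$ with any $p$, and for $k=m$.
We refer to Ligun \cite{L} and to the monographs \cite{K}, \cite{KBL} for
these results. The case $p=q=2$ was settled by Babenko and Pichugov
\cite{BP}. Its version in $L_2(\R)$ can be found in Babenko--Zontov
\cite{BZ}, and a refinement in Vinogradov \cite{V}. Kofanov \cite{Ko} proved
inequalities with $q>p$ for $p=1,2$, where the constant depends on the number
of knots in a period.

To our knowledge, for $k<m$ and $1<q\le p<\infty$ the problem has remained
open apart from $p=q=2$. In particular, the spline analogue of Zygmund's
inequality was available only for $p=1,2,\infty$.

\medskip
1) Our main result gives the answer in the whole range $q\le p$, for
arbitrary knots.

\begin{theorem}\label{t1}
Let $1\le k\le m$ and $1\le q\le p\le\infty$. Then \eqref{main} holds for
every periodic $s\in S_m(h)$, so that
$$
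   C_{m,k}(p,q)=\frac{\|\EE_m^{(k)}\|_q}{\|\EE_m\|_p}\,.
$$
If $p<\infty$, then equality holds in \eqref{main} only for
$s(x)=a\,\EE_m\big(\frac{x-x_*}{h}\big)$, where $a,x_*\in\R$.
\end{theorem}

The condition $q\le p$ is necessary, since $C_{m,k}(p,q)=\infty$ for $q>p$
(see Section~\ref{rem}).

In the traditional notation, $\varphi_m$ is the $m$-th periodic integral of
$\sign\sin x$ with mean value zero. The theorem then reads as follows.

\begin{corollary}
Let $s$ be a $2\pi$-periodic spline of degree $m$ with simple knots
$i\pi/n$, $i\in\Z$. Then we have the sharp inequality
$$
   \|s^{(k)}\|_q\le n^k\,\frac{\|\varphi_{m-k}\|_q}{\|\varphi_m\|_p}\,\|s\|_p\,,
   \qquad 1\le k\le m,\quad 1\le q\le p\le\infty .
$$
\end{corollary}

2) Theorem~\ref{t1} comes from a finer statement. It separates the norms of
$s'$ and $s$ by the quantity
$$
   V_p(s):=\frac p2\,\mean{|s|^{p-1}|s'|},
$$
which is half the variation of $|s|^p$ per unit length.

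\begin{theorem}\label{t2}
Let $m\ge1$ and $1\le p<\infty$. For every periodic $s\in S_m(1)$,
\begin{equation}\label{two}
   \frac{\|s'\|_p^p}{\|\EE_m'\|_p^p}\;\le\; V_p(s)\;\le\;
   \frac{\|s\|_p^p}{\|\EE_m\|_p^p}\,.
\end{equation}
All three terms are equal to $1$ for $s=\EE_m$.
\end{theorem}

3) For $q=p$, periodicity can be dropped.

\begin{theorem}\label{t3}
Let $1\le k\le m$ and $1\le p<\infty$. The inequality
\begin{equation}\label{line}
   \|s^{(k)}\|_{L_p(\Omega)}\le
   h^{-k}\,\frac{\|\EE_m^{(k)}\|_p}{\|\EE_m\|_p}\,\|s\|_{L_p(\Omega)}
\end{equation}
holds in each of the following cases:

\smallskip
(i) $\Omega=\R$ and $s\in S_m(h)\cap L_p(\R)$; here the constant is best
possible;

\smallskip
(ii) $\Omega=[a,b]$, and $s\in C^{m-1}[a,b]$ is a spline of degree $m$ on a
partition of $[a,b]$ into intervals of length at least $h$, whose derivatives
of odd orders less than $m$ vanish at $a$ and $b$.
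\end{theorem}

4) The splines in (ii) are used in isogeometric analysis, where one needs
bounds that do not depend on the degree. For $p=2$, $k=1$ and uniform
partitions, Takacs and Takacs \cite{TT} obtained such a bound with the
constant $2\sqrt3$. The next statement covers all $p$ and applies to
\eqref{line} as well.

\begin{corollary}\label{c4}
For $1\le k\le m$ and $1\le p\le\infty$, we have $C_{m,k}(p,p)\le4^k$.
Moreover, $C_{1,1}(1,1)=4$.
\end{corollary}

Comparison with shifts and multiples of the Euler spline is an idea of
Kolmogorov. We let the amplitude and the shift vary with $x$, and choose them
anew for each derivative of $s$. Each choice is optimal in a pointwise
minimization of Weierstrass type, provided that a certain weight is
non-negative. The weights are built in the way of Sonin's function for the
relative extrema of orthogonal polynomials (see \cite[\S7.31]{Sz}).

Section~\ref{son} constructs these weights. In Section~\ref{amp} we use them
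to pass from $s'$ to the broken line $s^{(m-1)}$, for which a direct
calculation is possible. Theorems~\ref{t2} and~\ref{t1} are proved in
Sections~\ref{p2} and~\ref{p1}, respectively. Section~\ref{p3} contains the
proofs of Theorem~\ref{t3} and Corollary~\ref{c4}. By scaling, we assume from
now on that $h=1$.


\section{A chain of Sonin-type functions}\label{son}


In this section and the next, $m\ge2$ and $1<p<\infty$ are fixed. We write
$$
   E_j:=\EE_m^{(j)},\qquad X_j:=|E_j|,\qquad I:=[0,\tfrac12],
$$
and we list the standard properties of the Euler spline that will be used.

The functions $X_j$ are even and $1$-periodic. They are positive inside $I$,
and $X_m$ is a constant, which we call $M$. For $0\le j\le m-1$, the zeros of
$E_j$ are simple and form the set $\Z+\frac{j+1}2$. Thus $X_j(0)=0$ for odd
$j$, and $X_j(\frac12)=0$ for even $j$. Inside $I$,
\begin{equation}\label{X}
   X_j'=(-1)^{j+1}X_{j+1},\qquad 0\le j\le m-1 .
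\end{equation}
Between consecutive zeros, $X_j$ is concave and symmetric about the midpoint.
If $j\le m-2$, then $E_j\in C^1(\R)$ and $E_jE_{j+2}\le0$. The function
$E_{m-1}$ is a broken line with slopes $\pm M$, whose corners lie midway
between its zeros.

\begin{definition}\rm
Let $F_0$ and $G_1$ be continuous on $I$ and continuously differentiable
inside $I$. The pair $(F_0,G_1)$ is {\it admissible} if $G_1$ is monotone and
\begin{equation}\label{adm}
   F_0\ge0,\qquad F_0'=-G_1'X_1,\qquad \int_I G_1X_1=0 .
\end{equation}
Given such a pair, we set, for $1\le j\le m-1$,
$$
   G_{j+1}(t):=\int_t^{1/2}G_j\quad(j\mbox{ odd}),\qquad
   G_{j+1}(t):=\int_0^{t}G_j\quad(j\mbox{ even}),
$$
and, for $1\le j\le m$,
$$
   D_j:=G_jX_j,\qquad F_j:=F_{j-1}+D_j,\qquad
   \kappa_j:=F_j-\frac1p\,D_j=\frac{(p-1)F_j+F_{j-1}}{p}\,.
$$
All these functions are extended to $\R$ as even $1$-periodic continuous
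functions. Finally, $\sigma:=\langle F_0\rangle\ge0$.
\end{definition}

\begin{lemma}\label{l1}
Inside $I$, we have
\begin{align}
   F_j'&=G_jX_j', & 1&\le j\le m, \label{F'}\\
   (-1)^{j+1}(G_{j+1}X_j)'&=D_{j+1}-D_j, & 1&\le j\le m-1. \label{GX}
\end{align}
Moreover, $\langle D_j\rangle=0$ and $\langle F_j\rangle=\sigma$ for all $j$.
The function $F_m$ is identically $\sigma$, and $F_{m-1}=\sigma$ at the
corners of $E_{m-1}$.
\end{lemma}

\proof
For $j=1$, identity \eqref{F'} follows from \eqref{adm}. By \eqref{X} and the
relation $G_{j+1}'=(-1)^jG_j$, we have $G_jX_j'+G_{j+1}'X_{j+1}=0$, which
gives \eqref{F'} by induction. The same two relations give \eqref{GX}.

The product $G_{j+1}X_j$ vanishes at both ends of $I$. Hence
$\int_ID_{j+1}=\int_ID_j$, and all these integrals are zero by \eqref{adm}.
So $\langle F_j\rangle=\sigma$. Since $X_m$ is constant, \eqref{F'} shows that
$F_m\equiv\sigma$. The corner of $E_{m-1}$ in $I$ is the point $\frac12$ if
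$m-1$ is odd, and $0$ if $m-1$ is even. In both cases $G_m$ vanishes there,
so $F_{m-1}=F_m$ at that point.
\qed

Identity \eqref{F'} is the property typical of Sonin's function: $F_j$ meets
$F_{j-1}$ at each of its own critical points. It leads to the following
statement.

\begin{lemma}\label{l2}
We have $F_j\ge0$, and hence $\kappa_j\ge0$, for $1\le j\le m$.
\end{lemma}

\proof
Choose $\varepsilon=\pm1$ so that $\varepsilon G_1$ is non-increasing. We
claim that for each $j$ there is a point $t_j\in I$ such that
\begin{equation}\label{sgn}
   \varepsilon G_j\ge0\ \mbox{ on }[0,t_j],\qquad
   \varepsilon G_j\le0\ \mbox{ on }[t_j,\tfrac12].
\end{equation}
Since $\int_IG_jX_j=0$, each $G_j$ either vanishes identically or takes both
signs. This proves \eqref{sgn} for $j=1$. Assume \eqref{sgn} for some $j<m$.
If $j$ is odd, then $\varepsilon G_{j+1}$ is non-increasing on $[0,t_j]$ and
non-positive on $[t_j,\frac12]$. If $j$ is even, then it is non-negative on
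$[0,t_j]$ and non-increasing on $[t_j,\frac12]$. In either case \eqref{sgn}
follows for $j+1$.

Let $y$ be an end-point of $I$. By \eqref{sgn}, the numbers
$D_1(y),\dots,D_m(y)$ are all non-negative or all non-positive. Therefore the
sequence $F_0(y),\dots,F_m(y)$ is monotone. Its first term is $F_0(y)\ge0$
and its last term is $\sigma\ge0$, so $F_j(y)\ge0$ for every $j$.

Now let $1\le j\le m-1$, and suppose that $F_{j-1}\ge0$. If $F_j$ attains its
minimum on $I$ at an end-point, we are done. If it does so at an interior
point $t$, then $G_j(t)=0$ by \eqref{F'}, because $X_j'(t)\ne0$. In that case
$F_j(t)=F_{j-1}(t)\ge0$.
\qed


\section{Estimates based on the amplitude and the phase}\label{amp}


Let $s\in S_m(1)$ and its knots have period $L$. We call $s$ {\it generic} if
each of its polynomial pieces has degree exactly $m$, and the derivatives of
orders $0,\dots,m-2$ of each piece have only simple zeros. In this section
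$s$ is generic and an admissible pair is fixed.

\begin{definition}\rm
Let $0\le j\le m-1$. A {\it representation} of $s^{(j)}$ is a pair
$\zeta=(c,\tau)$ of Lipschitz functions on $\R$, the amplitude $c>0$ and the
phase $\tau$, such that
$$
   s^{(j)}(x)=c(x)\,E_j(\tau(x)),\qquad c(x+L)=c(x),\qquad
   \tau(x+L)-\tau(x)\in2\Z .
$$
For $j\ge1$, we attach to it the number
$$
   A_j(\zeta):=\mean{c^p\,[F_j(\tau)-\kappa_j(\tau)\,\tau']}.
$$
\end{definition}

\begin{lemma}\label{l3}
For $0\le j\le m-2$, there is a pair $\zeta_j$ which represents both
$s^{(j)}$ and $s^{(j+1)}$.
\end{lemma}

\proof
The curve $\gamma:=(E_j,E_{j+1})$ is Lipschitz and avoids the origin. Its
polar angle $\theta$ satisfies
$$
   \theta'=-\frac{X_{j+1}^2+X_jX_{j+2}}{|\gamma|^2}\qquad\mbox{a.e.}
$$
The numerator is continuous, periodic and positive, since $X_j$ and $X_{j+2}$
are positive at the zeros of $X_{j+1}$. So $\theta$ is a bi-Lipschitz
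bijection of $\R$. As $\gamma(\tau+1)=-\gamma(\tau)$ and the zeros of $E_j$
are one unit apart, we have $\theta(\tau+1)=\theta(\tau)-\pi$.

The periodic Lipschitz curve $\Gamma:=(s^{(j)},s^{(j+1)})$ also avoids the
origin, because $s$ is generic. Let $\Theta$ be a continuous polar angle of
$\Gamma$. Then $\tau:=\theta^{-1}\circ\Theta$ and
$c:=|\Gamma|/|\gamma(\tau)|$ have the required properties.
\qed

We will use the following rule of differentiation several times.

\begin{lemma}\label{l4}
Let $(c,\tau)$ represent $s^{(j)}$, where $0\le j\le m-1$. Let $K$ be a
continuous $2$-periodic function such that $KE_j\in C^1(\R)$. If $j=m-1$,
assume that $K=0$ at the corners of $E_j$, and read $KE_j'$ as $0$ there.
Then, almost everywhere,
\begin{equation}\label{parts}
   \frac1p\,\big[c^p\,(KE_j)(\tau)\big]'
   =c^{p-1}K(\tau)\,s^{(j+1)}
    -c^p\Big[KE_j'-\frac1p\,(KE_j)'\Big](\tau)\;\tau' .
\end{equation}
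In particular, the right-hand side has mean value zero.
\end{lemma}

\proof
Where $c$ and $\tau$ are differentiable, the left-hand side equals
$$
   c^{p-1}c'\,(KE_j)(\tau)+\tfrac1p\,c^p\,(KE_j)'(\tau)\,\tau'.
$$
If $\tau(x)$ is a corner of $E_j$, then $K(\tau)=0$ and this is
\eqref{parts}. Otherwise we substitute
$c'E_j(\tau)=s^{(j+1)}-cE_j'(\tau)\tau'$. The mean value is zero because
$c^p(KE_j)(\tau)$ is Lipschitz and $L$-periodic.
\qed

\begin{lemma}\label{l5}
For $1\le j\le m-2$, we have $A_j(\zeta_j)=A_{j+1}(\zeta_j)$.
\end{lemma}

\proof
Take $K:=G_{j+1}\,\sign E_{j+1}$. This function is continuous, since
$G_{j+1}$ vanishes at the zeros of $E_{j+1}$. We have $KE_j'=D_{j+1}$. The
function $KE_j$ is odd and $1$-periodic, and it equals
$(-1)^{j+1}G_{j+1}X_j$ on $I$. By \eqref{GX}, it belongs to $C^1(\R)$ and
$(KE_j)'=D_{j+1}-D_j$.

For the pair $\zeta_j$ we have $s^{(j+1)}=cE_j'(\tau)$. So the right-hand side
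of \eqref{parts} becomes
$$
   c^p\big[(F_{j+1}-F_j)(\tau)-(\kappa_{j+1}-\kappa_j)(\tau)\,\tau'\big],
$$
and its mean value is $A_{j+1}(\zeta_j)-A_j(\zeta_j)$.
\qed

Next we remove $\tau'$ from $A_j$. Let $1\le j\le m-1$. On each interval $J$
between consecutive zeros of $E_j$, with midpoint $b$, put
\begin{equation}\label{K}
   K_j(\tau):=-p\,|E_j(\tau)|^{p-2}E_j(\tau)
   \int_b^\tau\frac{\kappa_j(t)}{|E_j(t)|^p}\,dt .
\end{equation}
Since $p>1$ and each zero $z$ of $E_j$ is simple, both one-sided limits of
$K_j$ at $z$ equal $p\kappa_j(z)/((p-1)E_j'(z))$. Thus $K_j$ extends
continuously to $\R$. Furthermore, $K_j(b)=0$ and
$$
   K_jE_j'-\frac1p\,(K_jE_j)'=\kappa_j ,
$$
which also shows that $K_jE_j\in C^1(\R)$. By Lemma~\ref{l4}, every
representation $\zeta=(c,\tau)$ of $s^{(j)}$ satisfies
\begin{equation}\label{AH}
   A_j(\zeta)=\mean{H_j(c,\tau,s^{(j+1)})},\qquad
   H_j(c,\tau,w):=c^pF_j(\tau)-c^{p-1}K_j(\tau)\,w .
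\end{equation}

\begin{lemma}\label{l6}
Let $1\le j\le m-1$, and let $u\ne0$ and $w$ be real numbers. Let $J$ be an
interval between consecutive zeros of $E_j$ on which $uE_j>0$. Then
$$
   \Lambda_j(u,w):=\min\{H_j(c,\tau,w):\ c>0,\ cE_j(\tau)=u\}
$$
is attained at the point $\tau\in J$ where $w/u-E_j'/E_j$ changes its sign.
Consequently, if $j\le m-2$, then
\begin{equation}\label{min}
   A_j(\zeta)\ge A_j(\zeta_j)\quad
   \mbox{for every representation $\zeta$ of $s^{(j)}$.}
\end{equation}
\end{lemma}

\proof
By periodicity we may take $\tau\in J$, and then $c=u/E_j(\tau)$. Away from
the midpoint $b$, identity \eqref{F'} gives $F_j'=D_jE_j'/E_j$. Hence
$$
   \frac{d}{d\tau}\big(c^pF_j\big)=c^p\,(D_j-pF_j)\,\frac{E_j'}{E_j}
   =-p\,c^p\kappa_j\,\frac{E_j'}{E_j}\,.
$$
By \eqref{K}, we have
$c^{p-1}K_j=-p\,|u|^pu^{-1}\int_b^\tau\kappa_j|E_j|^{-p}$. Therefore
$$
   \frac{d}{d\tau}\,H_j\Big(\frac{u}{E_j(\tau)},\tau,w\Big)
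   =p\,c^p\,\kappa_j(\tau)\Big(\frac wu-\frac{E_j'(\tau)}{E_j(\tau)}\Big).
$$
Here $\kappa_j\ge0$ by Lemma~\ref{l2}. Since $|E_j|$ is concave on $J$, the
ratio $E_j'/E_j$ decreases from $+\infty$ to $-\infty$. This proves the first
claim.

For the pair $\zeta_j$ we have $E_j'(\tau)/E_j(\tau)=s^{(j+1)}/s^{(j)}$
except at the zeros of $s^{(j)}$, of which there are finitely many in a
period. So $\zeta_j$ minimizes the integrand in \eqref{AH} almost everywhere,
which gives \eqref{min}.
\qed

It remains to treat $j=m-1$. This is the only step of the present section
that uses the distance between the knots. Set
$$
   R_p(s):=M^{-p}\,\mean{\big(|2s^{(m-1)}|^p-|s^{(m)}|^p\big)_+}\ \ge\ 0 .
$$

\begin{lemma}\label{l7}
Every representation $\zeta$ of $s^{(m-1)}$ satisfies
$A_{m-1}(\zeta)\ge\sigma R_p(s)$.
\end{lemma}

\proof
We drop the index $m-1$ from $E$, $F$, $\kappa$, $K$ and $\Lambda$, and we
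compute $\Lambda(u,w)$ for $uw\ne0$. The shift $\tau\mapsto\tau+1$ preserves
$F$ and changes the signs of $E$ and $K$. The reflection about a corner of
$E$ preserves $F$ and $E$ and changes the sign of $K$. So $\Lambda$ is even
in each variable, and we may assume that $u,w>0$.

Let $J=(z,z+1)$ be an interval where $E>0$, and put $f(t):=F(z+t)$. For
$0<t<\frac12$, we have $E(z+t)=Mt$, and \eqref{F'} gives
$p\kappa(z+t)=pf(t)-tf'(t)$. By Lemmas~\ref{l1} and~\ref{l2},
\begin{equation}\label{f}
   f\ge0,\qquad f(\tfrac12)=\sigma,\qquad \int_0^{1/2}f=\frac\sigma2\,.
\end{equation}
The ratio $E'/E$ equals $1/t$ for $t<\frac12$ and is negative for
$t>\frac12$. Thus Lemma~\ref{l6} leaves two cases.

If $u/w\ge\frac12$, the minimum is attained at $t=\frac12$, where $K=0$ and
$c=2u/M$. It equals $\sigma(2u/M)^p$.

If $u/w<\frac12$, the minimum is attained at $t=u/w$, where $c=w/M$. It equals
$(w/M)^p\,[f(t)-MK(z+t)]$. By \eqref{K} and integration by parts,
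\begin{align*}
   MK(z+t)&=t^{p-1}\int_t^{1/2}\frac{pf(y)-yf'(y)}{y^p}\,dy\\
   &=f(t)-\sigma(2t)^{p-1}+t^{p-1}\int_t^{1/2}\frac{f(y)}{y^p}\,dy .
\end{align*}
In both cases, $\Lambda(u,w)=(|w|/M)^p\,\lambda(|u/w|)$, where
$$
   \lambda(t):=\begin{cases}
   \displaystyle\sigma(2t)^{p-1}-t^{p-1}\int_t^{1/2}\frac{f(y)}{y^p}\,dy,
      & 0<t<\frac12,\\[3mm]
   \sigma(2t)^p, & t\ge\frac12 .
   \end{cases}
$$
From \eqref{f} and Fubini's theorem we obtain
\begin{equation}\label{lam}
   \lambda\le\sigma\ \mbox{ on }(0,\tfrac12),\qquad
   \int_0^{1/2}\lambda=\frac{\sigma}{2p}-\frac1p\int_0^{1/2}f=0 .
\end{equation}

On a knot interval of $s$, the function $w=s^{(m)}$ is a non-zero constant.
The ratio $t=s^{(m-1)}/w$ has derivative $1$, so it runs over an interval $U$
of length at least $1$. With $U_0:=[-\frac12,\frac12]$, we thus have
$|U\setminus U_0|\ge|U_0\setminus U|$. Now \eqref{lam} yields
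$$
   \int_U\lambda(|t|)\,dt
   =\int_{U\setminus U_0}\lambda(|t|)\,dt-\int_{U_0\setminus U}\lambda(|t|)\,dt
   \ \ge\ \sigma\int_{U\setminus U_0}\big(|2t|^p-1\big)\,dt .
$$
We multiply this by $(|w|/M)^p$ and sum over the knot intervals of a period.
In view of \eqref{AH}, the result is
$$
   A_{m-1}(\zeta)\ge\mean{\Lambda(s^{(m-1)},s^{(m)})}\ge\sigma R_p(s).
$$
\qed

\begin{proposition}\label{key}
For every admissible pair and every generic $s$, we have
$$
   A_1(\zeta_0)\ge\sigma R_p(s).
$$
\end{proposition}

\proof
The pair $\zeta_{j-1}$ represents $s^{(j)}$. So \eqref{min} and
Lemma~\ref{l5} give
$$
   A_j(\zeta_{j-1})\ge A_j(\zeta_j)=A_{j+1}(\zeta_j),\qquad 1\le j\le m-2 .
$$
Hence $A_1(\zeta_0)\ge A_{m-1}(\zeta_{m-2})$, which is trivially true for
$m=2$ as well. It remains to apply Lemma~\ref{l7}.
\qed


\section{Proof of Theorem \ref{t2}}\label{p2}


Put $\mu:=\|\EE_m\|_p^p$ and $\nu:=\|\EE_m'\|_p^p$. For $m\ge2$ we will prove
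the slightly stronger estimates
\begin{equation}\label{two+}
   \frac{\|s'\|_p^p}{\nu}\le V_p(s)\le\frac{\|s\|_p^p}{\mu}-R_p(s),
   \qquad 1\le p<\infty .
\end{equation}
All the terms are continuous in $p$, so we may assume that $p>1$.

We may also assume that $s$ is generic. Indeed, take a period containing at
least $m+1$ knots, and consider the finite-dimensional space of splines with
this period and these knots. Its restriction to any knot interval contains
all polynomials of degree at most $m$, as one sees by periodizing the $m+1$
B-splines that do not vanish there. So the leading coefficient of each piece,
and the discriminants of its derivatives of orders $0,\dots,m-2$, are
non-zero polynomial functions on this space. Hence the generic splines are
dense in it, and the terms in \eqref{two+} are continuous in $s$.

Let $\zeta_0=(c,\tau)$, so that $s=cE_0(\tau)$ and $s'=cE_1(\tau)$. Formula
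\eqref{parts} with $j=0$ and $K\equiv1$ reads
$$
   \frac1p\big[c^pE_0(\tau)\big]'
   =c^pE_1(\tau)\Big(1-\frac{p-1}{p}\,\tau'\Big).
$$
At a zero of $s'$ the phase $\tau$ is an integer, so $c=|s|$ and
$c^pE_0(\tau)=|s|^{p-1}s$. Between consecutive zeros of $s'$, the function
$E_1(\tau)$ has the sign of $s'$. We multiply by this sign, integrate over
each such interval and add the results. This gives
\begin{equation}\label{V}
   \Big\langle\frac12\,c^pX_1(\tau)\Big(1-\frac{p-1}{p}\,\tau'\Big)\Big\rangle
   =\frac12\,\mean{|s|^{p-1}|s'|}=\frac1p\,V_p(s).
\end{equation}
Now we apply Proposition~\ref{key} to two admissible pairs. Note that
$$
   \int_IX_1=1,\qquad \int_IX_0^p=\frac\mu2\,,\qquad \int_IX_1^p=\frac\nu2\,.
$$

\medskip
{\bf\boldmath 1) The left inequality, $m\ge2$.}
On $I$, take
$$
   F_0:=\frac{p-1}{p}\,\frac{X_1^p}{\nu}\,,\qquad
   G_1:=\frac12-\frac{X_1^{p-1}}{\nu}\,.
$$
The function $G_1$ is decreasing, and the conditions \eqref{adm} are
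immediate. For this pair,
$$
   F_1=\frac{X_1}{2}-\frac{X_1^p}{p\nu}\,,\qquad
   \kappa_1=\frac{p-1}{p}\,\frac{X_1}{2}\,.
$$
Since $cX_1(\tau)=|s'|$, Proposition~\ref{key} and \eqref{V} give
$$
   0\le A_1(\zeta_0)=\frac1p\Big(V_p(s)-\frac{\|s'\|_p^p}{\nu}\Big).
$$

\medskip
{\bf\boldmath 2) The right inequality, $m\ge2$.}
On $I$, take
$$
   F_0:=\frac{X_0^p}{p\mu}\,,\qquad G_1:=\Psi-\frac12\,,\qquad
   \Psi(t):=\frac1\mu\int_0^tX_0^{p-1}.
$$
Here $G_1$ is increasing, and $F_0'=-G_1'X_1$ because $X_0'=-X_1$.
Integration by parts gives $\int_I\Psi X_1=\mu^{-1}\int_IX_0^p=\frac12$, so
$\int_IG_1X_1=0$. The pair is therefore admissible, with $\sigma=1/p$ and
$$
   F_1=F_0+\Big(\Psi-\frac12\Big)X_1,\qquad
   \kappa_1=F_0+\frac{p-1}{p}\Big(\Psi-\frac12\Big)X_1 .
$$
Extend $\Psi$ as an even $1$-periodic function, and let $K:=\Psi\,\sign E_1$.
Then $K$ is continuous, $KE_0'=\Psi X_1$, and $KE_0\in C^1(\R)$ with
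$(KE_0)'=\Psi X_1-pF_0$. By Lemma~\ref{l4} with $j=0$,
$$
   \Big\langle c^p\Big[(\Psi X_1)(\tau)
   -\Big(F_0+\frac{p-1}{p}\,\Psi X_1\Big)(\tau)\,\tau'\Big]\Big\rangle=0 .
$$
We subtract this from $A_1(\zeta_0)$ and use \eqref{V}. Then
Proposition~\ref{key} takes the form
$$
   \frac1p\,R_p(s)\le A_1(\zeta_0)=\mean{c^pF_0(\tau)}-\frac1p\,V_p(s)
   =\frac1p\Big(\frac{\|s\|_p^p}{\mu}-V_p(s)\Big).
$$
This completes the proof of \eqref{two+}.

\medskip
{\bf\boldmath 3) The case $m=1$.}
Here $p\ge1$ and $s$ is arbitrary. We have $\mu=\frac1{p+1}$ and $\nu=2^p$.
Consider a knot interval of length $\ell\ge1$ on which $s$ goes from $a$ to
$b$. Its contributions to the three terms of \eqref{two}, multiplied by the
period, are
$$
   P:=\ell^{1-p}\Big|\frac{b-a}{2}\Big|^p,\qquad
   Q:=\frac12\Big|\int_a^bp|y|^{p-1}dy\Big|,
$$
$$
   T:=\ell\,(p+1)\int_0^1|a+(b-a)t|^p\,dt .
$$
Among intervals of a given length, the integral of $|y|^{p-1}$ is least over
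the one centred at the origin. Hence $P\le Q$. If $ab<0$, then
$$
   T=\ell\,\frac{|a|^{p+1}+|b|^{p+1}}{|a|+|b|}\ge\frac{|a|^p+|b|^p}{2}=Q .
$$
If $ab\ge0$, then $T\ge\max(|a|,|b|)^p\ge2Q$. So $Q\le T$ in both cases, and
\eqref{two} follows by summation. We also see that
\begin{equation}\label{eq1}
   Q=T\quad\mbox{only if}\quad a=b=0,\quad\mbox{or}\quad
   a=-b\ \mbox{ and }\ \ell=1 .
\end{equation}
\qed


\section{Proof of Theorem \ref{t1}}\label{p1}


The passage from one exponent to another is made in the middle term of
\eqref{two}.

\begin{lemma}\label{l8}
For every periodic $s\in S_m(1)$ and $1\le q\le p<\infty$, we have
$$
   V_q(s)^{1/q}\le V_p(s)^{1/p}.
$$
\end{lemma}

\proof
We may assume that $s$ is not constant. Let $L$ be its period, and let
$2L\,N(y)$ be the number of solutions of $|s(x)|=y$ in a period. A change of
variable on the intervals of monotonicity of $|s|$ (Banach's indicatrix
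formula) gives
$$
   V_p(s)=\int_0^\infty p\,y^{p-1}N(y)\,dy .
$$
For all but finitely many $y>0$, every zero of $s-y$ and of $s+y$ is a change
of sign. By Rolle's theorem, each of these two functions has no more sign
changes in a period than the step function $s^{(m)}$, which has at most $L$.
Thus $0\le N\le1$ almost everywhere.

Let $b:=V_q(s)^{1/q}$, and let $\chi$ be the characteristic function of
$[0,b]$. Then $N-\chi$ is non-positive on $(0,b)$ and non-negative on
$(b,\infty)$, and $\int_0^\infty y^{q-1}(N-\chi)\,dy=0$. Therefore
$$
   V_p(s)-b^p=p\int_0^\infty(y^{p-q}-b^{p-q})\,y^{q-1}(N-\chi)\,dy\ge0 .
$$
\qed

{\bf\boldmath 1) The inequality.}
Let $p<\infty$. For $1\le j\le m-1$, we have $s^{(j)}\in S_{m-j}(1)$, and
$\EE_m^{(j)}$ is a multiple of a shift of $\EE_{m-j}$. We apply
Theorem~\ref{t2} with the exponent $q$ to $s^{(k-1)},\dots,s',s$, then
Lemma~\ref{l8}, and finally Theorem~\ref{t2} with the exponent $p$ to $s$.
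This gives
\begin{equation}\label{chain}
   \frac{\|s^{(k)}\|_q}{\|\EE_m^{(k)}\|_q}\le\dots\le
   \frac{\|s'\|_q}{\|\EE_m'\|_q}\le V_q(s)^{1/q}\le V_p(s)^{1/p}
   \le\frac{\|s\|_p}{\|\EE_m\|_p}\,,
\end{equation}
which is \eqref{main}. Letting $p\to\infty$, and then $q\to\infty$, we obtain
the remaining cases. Equality holds for $s=\EE_m$.

\medskip
{\bf\boldmath 2) The case of equality.}
Let $p<\infty$, and let $s\ne0$ give equality in \eqref{main}. Then $s$ is
not constant, and the last inequality in \eqref{chain} is an equality.

If $m\ge2$, then $R_p(s)=0$ by \eqref{two+}. So $2|s^{(m-1)}|\le|s^{(m)}|$ on
every knot interval. Such an interval has length at least $1$. Hence either
$s^{(m-1)}$ vanishes on it identically, or its length is exactly $1$ and
$s^{(m-1)}$ vanishes at its midpoint. If $m=1$, the same conclusion is given
by \eqref{eq1}.

By continuity, $|s^{(m-1)}|$ has the same value at all the knots. This value
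is not zero, because $s$ is periodic and not constant. So all knot intervals
have length $1$, and $s^{(m-1)}$ is a multiple of a shift of $\EE_1$. By
periodicity, $s=a\,\EE_m(\cdot-x_*)+b$ with $a\ne0$.

Finally, $|v+b|^p+|v-b|^p\ge2|v|^p$ for all real $v$, with strict inequality
when $|v|<|b|$. Since $\EE_m(x+1)=-\EE_m(x)$, a non-zero $b$ would give
$\|s\|_p>|a|\,\|\EE_m\|_p$, and \eqref{main} would be strict. Hence $b=0$.
\qed


\section{Proofs of Theorem \ref{t3} and Corollary \ref{c4}}\label{p3}


{\bf Proof of Theorem \ref{t3}.}
(i) Suppose first that $s$ has compact support. If we repeat $s$ with a
sufficiently long period, we get a periodic element of $S_m(1)$. For $q=p$
the normalizing factors in \eqref{main} cancel, and \eqref{line} follows.

In the general case, we insert additional knots so that
$1\le x_{i+1}-x_i<2$. We write $s=\sum a_iB_i$, where $B_i$ are the B-splines
of degree $m$ on these knots, normalized by $\sum B_i=1$. By de Boor's
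stability theorem (see \cite[Chapter~5]{DL}), for such knots the norm
$\|\sum a_iB_i\|_{L_p(\R)}$ is equivalent to $\|(a_i)\|_{\ell_p}$. So the
sums $s_n:=\sum_{|i|\le n}a_iB_i$ converge to $s$ in $L_p(\R)$. They coincide
with $s$ on intervals that exhaust $\R$. Inequality \eqref{line} for $s_n$
and Fatou's lemma now give \eqref{line} for $s$.

To see that the constant is sharp, truncate the B-spline series of $\EE_m$ in
the same way. The support of $s_n$ has length $2n+O(1)$, and $s_n=\EE_m$ on
all of it except a set of measure $O(1)$. The functions $s_n$ and $s_n^{(k)}$
are bounded uniformly in $n$. Hence the ratio of the $L_p(\R)$-norms of
$s_n^{(k)}$ and $s_n$ tends to $\|\EE_m^{(k)}\|_p/\|\EE_m\|_p$.

(ii) Extend $s$ evenly about $a$, and then with period $2(b-a)$. By the
boundary conditions, the extension belongs to $S_m(1)$. It remains to apply
Theorem~\ref{t1} with $q=p$.
\qed

{\bf Proof of Corollary \ref{c4}.}
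By iteration, it is enough to consider $k=1$. For $m=1$, we have
$C_{1,1}(p,p)=2(p+1)^{1/p}\le4$, with equality at $p=1$. For $m\ge2$, the
bound $\|\EE_m'\|_p\le4\|\EE_m\|_p$ follows from
\begin{equation}\label{four}
   -\EE_m'(\tfrac12-t)\le4\,\EE_m(t),\qquad t\in I,
\end{equation}
which we prove by induction. For $m=2$, it says that $1-2t\le1-4t^2$.

For $m\ge3$, we have $-\EE_m'(t)=\beta\,\EE_{m-1}(\frac12-t)$ with some
$\beta>0$. So the difference between the right and the left side of
\eqref{four} is $4\EE_m(t)-\beta\EE_{m-1}(t)$. It vanishes at $t=\frac12$,
and its derivative is
$$
   -\beta\,\big[4\,\EE_{m-1}(\tfrac12-t)+\EE_{m-1}'(t)\big].
$$
This is non-positive on $I$ by \eqref{four} for $m-1$, so the difference is
non-negative on $I$.
\qed


\section{Remarks}\label{rem}


\textbf{1.} If a single B-spline with integer knots is repeated with a long
period $L$, then $\|s^{(k)}\|_q/\|s\|_p$ is a constant multiple of
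$L^{1/p-1/q}$. Thus $C_{m,k}(p,q)=\infty$ for $q>p$, and Theorem~\ref{t1}
covers all $p,q\in[1,\infty]$ for which the constant is finite.
\smallskip

\textbf{2.} For $q=p$, inequalities \eqref{main} and \eqref{line} hold for
complex-valued splines too. One applies them to ${\rm Re}\,(e^{i\theta}s)$
and integrates the $p$-th powers in $\theta$, or takes the supremum in
$\theta$ if $p=\infty$.
\smallskip

\textbf{3.} For $p=q=2$ and $k=1$, the constants for $m=1$ and $m=2$ are
$\sqrt{12}$ and $\sqrt{10}$. The first is the constant of \cite{TT}. As
$m\to\infty$, the Euler spline and each of its derivatives converge uniformly
to $\cos\pi x$ and the corresponding derivative. Hence $C_{m,k}(p,p)\to\pi^k$,
in agreement with Zygmund's inequality.


\end{document}
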